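\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\title{A short proof of the asymptotic optimality of\\ 3-stage and 4-stage tests with non-iid data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xing and Fellouris showed that a 3-stage test and two 4-stage tests with deterministic stage sizes attain, to first order, the smallest possible expected sample size, for data that need not be iid. A short, self-contained proof of this theorem is given, together with its counterpart for a general test statistic. The upper bounds come from one affine inequality for the size of a fixed-sample-size test, into which one sequence of error levels is substituted. The lower bounds come from one pathwise inequality. The argument treats all three tests at once, applies to any fixed number of stages, and allows the two error probabilities to vanish much more asymmetrically than in the original theorem.
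\end{abstract}

\section{Introduction}

Wald's Sequential Probability Ratio Test (SPRT) \cite{Wald} saves observations by inspecting the data after each one of them. A \emph{multistage} test inspects them only a few times, which is often all that an experiment permits \cite{JT}. It is natural to ask how much of the saving survives.

Lorden \cite[Section 2]{Lorden} showed that, for iid data and simple hypotheses, three stages of deterministic sizes preserve all of it to first order, provided that the logarithms of the error probabilities $\alpha$ and $\beta$ are of the same order. Xing and Fellouris \cite{XF} gave a concrete design for this test and introduced two 4-stage tests. Their main result \cite[Theorems 4.3 and 4.4]{XF} extends Lorden's theorem to non-iid data, to general test statistics and to more asymmetric error probabilities. In \cite{XF2} they removed all constraints on the asymmetry by letting the number of stages depend on $\alpha$ and $\beta$. Our numbering and comparisons refer to the arXiv versions of these two papers.

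The proof in \cite{XF} first develops an asymptotic theory for the fixed-sample-size test. It locates the thresholds of that test, bounds its size from both sides, and deduces two generalizations of Stein's lemma (Lemma A.1, Theorems 4.1--4.2 and Corollaries 4.2.2--4.2.3 there). The multistage tests are then bounded from below by a case analysis on their free parameters, and from above by a different choice of these parameters in each of three regimes. The first-order behavior of the optimal expected sample size is quoted from \cite{TNB}.

In this work we show that none of this theory is needed. Two observations replace it.
\begin{itemize}
\item[(a)] At levels $x$ and $y$, the size of the fixed-sample-size test is at most an affine function of $|\log x|$ and $|\log y|$, with a nearly optimal coefficient for $|\log y|$. The coefficient of $|\log x|$ may be huge, but this does no harm. If a stage at level $x$ is reached with probability at most $1/|\log x|$, that term adds only a constant to the expected sample size.
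\item[(b)] A test can accept the null hypothesis only after gathering evidence of about $|\log\beta|$, and evidence grows at most linearly along almost every path. Measuring evidence by the log-likelihood ratio gives the lower bound for all tests. Measuring it by a $p$-value gives the lower bound for a general statistic.
\end{itemize}
The resulting proof uses no external theorem from sequential analysis or large deviation theory. It also gives more. Under the null hypothesis, \cite{XF} requires $|\log\alpha|\lesssim|\log\beta|^r$ for the 3-stage test, whereas we need only $\log|\log\alpha|\ll|\log\beta|$. Each further opportunity to accept the null hypothesis adds one logarithm on the left.

The ingredients have precedents. The plan of an early look near the optimal sample size, backed by a rarely used final look, is Lorden's. The inequality in (a) comes from the usual argument behind Stein's lemma (see, e.g., \cite[Section 3.4]{DZ}). Its closest relatives are the asymptotic upper bound of \cite[Theorem 4.1]{XF} and a non-asymptotic bound for iid data in \cite[Section II]{XF2}, which is expressed through the inverse of the ratio of two rate functions. Schedules built on iterated logarithms are familiar from learning with few rounds of adaptivity \cite{AAAK}. In (b), the likelihood ratio argument is a version of the classical one \cite{Wald,Lai,TNB}, and the growth rate of the $p$-value is computed as in Bahadur's theory of exact slopes \cite{Bahadur}, which was carried over to stopping times in \cite{BB}. Our contribution is the reduction of the theorem to (a) and (b), and the weaker conditions that follow from it.

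Section \ref{sec:form} sets up the problem and Section \ref{sec:tests} defines the tests. Section \ref{sec:asy} contains the assumptions and the results, and Section \ref{sec:con} some closing comments. The main proofs are in Appendices \ref{app:A} and \ref{app:B}.

Finally, we fix some notation. Throughout,
\[
a\equiv|\log\alpha|,\qquad b\equiv|\log\beta|,
\]
and $\log^{(j)}$ is the $j$-fold iterate of the logarithm. We write $u\sim v$, $u\lesssim v$, $u\gtrsim v$ and $u\ll v$ when $u/v$ has limit $1$, upper limit at most $1$, lower limit at least $1$ and limit $0$, respectively.

\section{Problem formulation}\label{sec:form}

Observations $X_1,X_2,\ldots$ take values in an arbitrary measurable space and generate the filtration $\{\cF_n\}$. We fix a distribution $\Pro_0$ of this sequence from the null hypothesis and a distribution $\Pro_1$ from the alternative, with expectations $\Exp_0$ and $\Exp_1$.

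\subsection{Tests}

A test is a pair $(\tau,d)$, where $\tau$ is an almost surely finite stopping time and $d\in\{0,1\}$ is $\cF_\tau$-measurable. The null hypothesis is accepted when $d=0$. For $\alpha,\beta\in(0,1)$, let $\cC(\alpha,\beta)$ be the class of tests with $\Pro_0(d=1)\le\alpha$ and $\Pro_1(d=0)\le\beta$. The benchmarks are
\[
\cL_i(\alpha,\beta)\equiv\inf\{\Exp_i[\tau]:(\tau,d)\in\cC(\alpha,\beta)\},\qquad i\in\{0,1\}.
\]

\subsection{The fixed-sample-size test}

Let $T=\{T_n\}$ be an adapted sequence of real-valued statistics. For $x,y\in(0,1)$, let $n^*(x,y)$ be the least $n\in\bN$ for which some $\kappa\in\bR$ satisfies
\begin{equation}\label{fss}
\Pro_0(T_n>\kappa)\le x\qquad\text{and}\qquad\Pro_1(T_n\le\kappa)\le y,
\end{equation}
and let $\kappa^*(x,y)$ be one such $\kappa$. The function $n^*$ is non-increasing in each argument. It is finite under the assumptions of Section \ref{sec:asy}, by Lemma \ref{lem:affine}.

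\section{The multistage tests}\label{sec:tests}

We describe the tests of \cite{XF} in a common notation. Fix $k=(k_0,k_1)\in\bN^2$, the numbers of early opportunities to accept and to reject the null hypothesis, and set
\[
\alpha'\equiv\alpha/(k_1+1),\qquad\beta'\equiv\beta/(k_0+1).
\]
The \emph{free parameters} are levels $\gamma_1,\ldots,\gamma_{k_0}$ and $\delta_1,\ldots,\delta_{k_1}$ with
\[
1>\gamma_1>\cdots>\gamma_{k_0}>\gamma_{k_0+1}\equiv\alpha',\qquad
1>\delta_1>\cdots>\delta_{k_1}>\delta_{k_1+1}\equiv\beta'.
\]
They determine the sample sizes and thresholds
\begin{align*}
n_{0,j}&\equiv n^*(\gamma_j,\beta'), & \kappa_{0,j}&\equiv\kappa^*(\gamma_j,\beta'), & 1&\le j\le k_0+1,\\
n_{1,j}&\equiv n^*(\alpha',\delta_j), & \kappa_{1,j}&\equiv\kappa^*(\alpha',\delta_j), & 1&\le j\le k_1+1.
\end{align*}
The test $\chi_k\equiv(\tau_k,d_k)$ stops as soon as one of the following rules applies:
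\begin{itemize}
\item at time $n_{0,j}$, accept the null hypothesis if $T_{n_{0,j}}\le\kappa_{0,j}$;
\item at time $n_{1,j}$, reject it if $T_{n_{1,j}}>\kappa_{1,j}$.
\end{itemize}
If rules of both kinds apply at the same time, any convention may decide between them. Both lists are non-decreasing in time and end with the same sample size, $n^*(\alpha',\beta')$, and the same threshold. Hence the test stops by that time, after at most $k_0+k_1+1$ stages.

The 3-stage test $\tilde\chi$ and the 4-stage tests $\hat\chi$ and $\check\chi$ of \cite[Section 3]{XF} are
\[
\tilde\chi=\chi_{(1,1)},\qquad\hat\chi=\chi_{(2,1)},\qquad\check\chi=\chi_{(1,2)}.
\]
We denote their sample sizes by $\tilde\tau$, $\hat\tau$ and $\check\tau$. Tests of the same form with more stages, and a different allocation of the errors, appear in \cite{XF2}.

\subsection{Error control}

By \eqref{fss}, each of the $k_1+1$ rejection events has $\Pro_0$-probability at most $\alpha'$, and each of the $k_0+1$ acceptance events has $\Pro_1$-probability at most $\beta'$. The union bound gives $\chi_k\in\cC(\alpha,\beta)$.

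\subsection{The average sample size}

The event $\{\tau_k>n_{0,j}\}$ is contained in $\{T_{n_{0,j}}>\kappa_{0,j}\}$, so its $\Pro_0$-probability is at most $\gamma_j$. Similarly, $\Pro_1(\tau_k>n_{1,j})\le\delta_j$. Therefore
\begin{equation}\label{U}
\begin{split}
\Exp_0[\tau_k]&\le U_0\equiv n_{0,1}+\sum_{j=1}^{k_0}(n_{0,j+1}-n_{0,j})\,\gamma_j,\\
\Exp_1[\tau_k]&\le U_1\equiv n_{1,1}+\sum_{j=1}^{k_1}(n_{1,j+1}-n_{1,j})\,\delta_j.
\end{split}
\end{equation}

\subsection{Specification of the free parameters}\label{sec:free}

In \cite{XF}, the $\gamma_j$ are chosen to minimize $U_0$ and the $\delta_j$ to minimize $U_1$. We allow any choice that brings $U_0$ and $U_1$ within $1$ of their infima. This includes the minimizers whenever they exist.

\section{Asymptotic analysis}\label{sec:asy}

The assumptions below are those of \cite[Sections 4.1--4.2]{XF}, and they are in force for the rest of the paper.

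\subsection{Assumptions on the testing problem}

The restrictions of $\Pro_0$ and $\Pro_1$ to each $\cF_n$ are equivalent. Let $\Lambda_n$ be the logarithm of $d\Pro_1/d\Pro_0$ on $\cF_n$, and let $\bar\Lambda_n\equiv\Lambda_n/n$. For some $I_0,I_1>0$ and every $\epsilon>0$,
\begin{gather}
\Pro_0(\bar\Lambda_n\to-I_0)=\Pro_1(\bar\Lambda_n\to I_1)=1,\label{slln}\\
\sum_n\Pro_0(\bar\Lambda_n>-I_0+\epsilon)+\sum_n\Pro_1(\bar\Lambda_n\le I_1-\epsilon)<\infty.\label{sum}
\end{gather}

\subsection{Assumptions on the test statistic}

There are real numbers $J_0<J_1$ such that $T_n\to J_i$ almost surely under $\Pro_i$. There are also convex, lower-semicontinuous functions $\psi_0,\psi_1:\bR\to[0,\infty]$ such that, for every $\kappa\in(J_0,J_1)$,
\begin{equation}\label{ld}
\frac1n\log\Pro_0(T_n>\kappa)\to-\psi_0(\kappa),\qquad
\frac1n\log\Pro_1(T_n\le\kappa)\to-\psi_1(\kappa).
\end{equation}
On $[J_0,J_1]$ both functions are finite, $\psi_0$ increases strictly from $\psi_0(J_0)=0$, and $\psi_1$ decreases strictly to $\psi_1(J_1)=0$.

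When $T=\bar\Lambda$, we have $J_0=-I_0$ and $J_1=I_1$, and nothing more is assumed. When $T\ne\bar\Lambda$, we assume in addition that
\begin{equation}\label{extra}
\text{for $i=0,1$, $\psi_i$ is finite and its limit in \eqref{ld} holds in a neighborhood of $J_{1-i}$.}
\end{equation}
To treat the two cases together, we define the positive numbers
\[
(\rho_0,\rho_1)\equiv
\begin{cases}
(I_0,\,I_1)&\text{if }T=\bar\Lambda,\\
(\psi_1(J_0),\,\psi_0(J_1))&\text{otherwise.}
\end{cases}
\]

\subsection{An upper bound for the fixed-sample-size test}

Apart from monotonicity, the next lemma is all that we need to know about $n^*$.

\begin{lemma}\label{lem:affine}
For every $\lambda\in(0,\rho_0)$ there is a constant $K$ such that
\begin{equation}\label{affine}
n^*(x,y)\le\frac{|\log y|}{\lambda}+K\,(1+|\log x|)\qquad\text{for all }x,y\in(0,1).
\end{equation}
For $\lambda\in(0,\rho_1)$, the same holds with $x$ and $y$ exchanged on the right-hand side.
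\end{lemma}

\begin{proof}
Appendix \ref{app:A}.
\end{proof}

\subsection{Asymptotic analysis for the multistage tests}

We state the lower bounds first. Part (i) is classical \cite{Lai,TNB} and part (ii) corresponds to \cite[Lemma 4.1]{XF}. We obtain both from the same inequality.

\begin{lemma}\label{lem:lower}
Let $\alpha,\beta\to0$.
\begin{itemize}
\item[(i)] $\cL_0(\alpha,\beta)\sim b/I_0$ and $\cL_1(\alpha,\beta)\sim a/I_1$.
\item[(ii)] For any free parameters, $\Exp_0[\tau_k]\gtrsim b/\rho_0$ and $\Exp_1[\tau_k]\gtrsim a/\rho_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Appendix \ref{app:B}.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $k\in\bN^2$, select the free parameters as in Subsection \ref{sec:free}, and let $\alpha,\beta\to0$.
\begin{itemize}
\item[(i)] If $\log^{(k_0)}a\ll b$, then \ $\Exp_0[\tau_k]\sim b/\rho_0\sim(I_0/\rho_0)\,\cL_0(\alpha,\beta)$.
\item[(ii)] If $\log^{(k_1)}b\ll a$, then \ $\Exp_1[\tau_k]\sim a/\rho_1\sim(I_1/\rho_1)\,\cL_1(\alpha,\beta)$.
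\end{itemize}
\end{theorem}

\begin{proof}
Appendix \ref{app:B}.
\end{proof}

The following corollary is \cite[Theorem 4.3]{XF} when $T=\bar\Lambda$, in which case $I_i/\rho_i=1$. It is \cite[Theorem 4.4]{XF} when $T\ne\bar\Lambda$.

\begin{corollary}\label{cor:XF}
Select the free parameters as in Subsection \ref{sec:free}, and let $\alpha,\beta\to0$ with $|\log\alpha|\gtrsim|\log\beta|$.
\begin{itemize}
\item[(i)] We have
\[
\Exp_1[\tilde\tau]\sim\Exp_1[\hat\tau]\sim\Exp_1[\check\tau]\sim\frac{|\log\alpha|}{\rho_1}\sim\frac{I_1}{\rho_1}\,\cL_1(\alpha,\beta).
\]
\item[(ii)] If also $|\log\alpha|\lesssim|\log\beta|/\beta^r$ for some $r>0$, then
\[
\Exp_0[\hat\tau]\sim\frac{|\log\beta|}{\rho_0}\sim\frac{I_0}{\rho_0}\,\cL_0(\alpha,\beta).
\]
\item[(iii)] If also $|\log\alpha|\lesssim|\log\beta|^r$ for some $r\ge1$, then
\[
\Exp_0[\tilde\tau]\sim\Exp_0[\check\tau]\sim\frac{|\log\beta|}{\rho_0}\sim\frac{I_0}{\rho_0}\,\cL_0(\alpha,\beta).
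\]
\end{itemize}
\end{corollary}

\begin{proof}
We check the conditions of Theorem \ref{thm:main}. In (i), $\log^{(k_1)}b\le\log b\le\log a+O(1)\ll a$. In (ii), $k_0=2$ and $\log a\le rb+\log b+O(1)$, so $\log\log a\le\log b+O(1)\ll b$. In (iii), $k_0=1$ and $\log a\le r\log b+O(1)\ll b$.
\end{proof}

\noindent\underline{\textbf{Remarks}}: 1) Theorem \ref{thm:main} is strictly stronger than the corollary. With $T=\bar\Lambda$, it shows that $\tilde\chi$ is asymptotically optimal under both hypotheses when $a=\exp(\sqrt b)$, and that $\hat\chi$ is when $a=\exp(\exp(\sqrt b))$. It also contains the mirror image of the corollary, for $|\log\alpha|\lesssim|\log\beta|$.

\medskip
\noindent 2) The free parameters need not be optimized. By \eqref{key} below, $\Exp_0[\tau_k]\sim b/\rho_0$ for any levels with $\gamma_1\to0$ and $|\log\gamma_1|+\sum_{j\le k_0}\gamma_j|\log\gamma_{j+1}|\ll b$.

\section{Conclusion}\label{sec:con}

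The first-order behavior of these multistage tests does not depend on a sharp analysis of the fixed-sample-size test from which they are built. It follows from exponential error bounds at a single threshold near $J_0$ or $J_1$, and from an almost sure limit on the growth of evidence. The same proof shows that each added stage permits exponentially more asymmetry between the error probabilities. We have not addressed whether the conditions of Theorem \ref{thm:main} are necessary.

\appendix

\section{}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:affine}]
Let $\lambda\in(0,\rho_0)$. There is a $\kappa\in(J_0,J_1)$ with $\psi_1(\kappa)>\lambda$. When $T\ne\bar\Lambda$, this is because $\psi_1$ is lower-semicontinuous at $J_0$. When $T=\bar\Lambda$, any $\kappa\in(-I_0,-\lambda)$ will do, because
\[
\Pro_1(\bar\Lambda_n\le\kappa)=\Exp_0[e^{\Lambda_n};\,\Lambda_n\le n\kappa]\le e^{n\kappa}.
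\]
Put $c\equiv\psi_0(\kappa)/2>0$. By \eqref{ld}, there is an $m\in\bN$ such that
\[
\Pro_0(T_n>\kappa)\le e^{-cn}\quad\text{and}\quad\Pro_1(T_n\le\kappa)\le e^{-\lambda n}\qquad\text{for all }n\ge m.
\]
Hence \eqref{fss} holds for every integer $n\ge m+|\log x|/c+|\log y|/\lambda$. This gives \eqref{affine} with $K=m+1+1/c$. For the second assertion, exchange the hypotheses and take $\kappa$ near $J_1$.
\end{proof}

\section{}\label{app:B}

The lower bounds rest on the following observation.

\begin{lemma}\label{lem:path}
Let $\rho>0$. Let $S_1,S_2,\ldots$ be random variables, not depending on $\alpha$ or $\beta$, which $\Pro_0$-almost surely are finite and satisfy $\limsup_nS_n/n\le\rho$. If the stopping times $\tau=\tau(\alpha,\beta)$ satisfy $\Pro_0(S_\tau\ge b-\sqrt b)\to1$ as $\alpha,\beta\to0$, then $\Exp_0[\tau]\gtrsim b/\rho$.
\end{lemma}

\begin{proof}
For $\lambda>\rho$, the variable $W\equiv\sup_n(S_n-\lambda n)$ is $\Pro_0$-almost surely finite. So, with probability tending to $1$,
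\[
\lambda\tau\ge S_\tau-W\ge b-2\sqrt b.
\]
Thus $\Exp_0[\tau]\gtrsim b/\lambda$, and we let $\lambda\downarrow\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
We argue under $\Pro_0$; the argument under $\Pro_1$ is symmetric.

(i) For any test $(\tau,d)$ and any $B\in\cF_\tau$, summing over the values of $\tau$ gives Wald's identity $\Pro_1(B)=\Exp_0[e^{\Lambda_\tau};B]$. If the test is in $\cC(\alpha,\beta)$, it follows that
\[
\Pro_0\big(d=0,\ -\Lambda_\tau<b-\sqrt b\big)\le e^{b-\sqrt b}\,\Pro_1(d=0)\le e^{-\sqrt b}.
\]
Hence $\Pro_0(-\Lambda_\tau\ge b-\sqrt b)\ge1-\alpha-e^{-\sqrt b}$. By \eqref{slln}, Lemma \ref{lem:path} applies with $S_n=-\Lambda_n$ and $\rho=I_0$ to any family of such tests. Thus $\cL_0(\alpha,\beta)\gtrsim b/I_0$.

Conversely, let $\tau'$ be the first $n$ with $\Lambda_n\notin(-b,a)$, and reject the null hypothesis if $\Lambda_{\tau'}\ge a$. This SPRT stops almost surely by \eqref{slln}, and lies in $\cC(\alpha,\beta)$ by Wald's identity. Let $\epsilon\in(0,I_0)$. For $n\ge b/(I_0-\epsilon)$, the event $\{\tau'>n\}$ implies $\bar\Lambda_n>-I_0+\epsilon$, so
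\[
\cL_0(\alpha,\beta)\le\Exp_0[\tau']\le\frac{b}{I_0-\epsilon}+1+\sum_n\Pro_0(\bar\Lambda_n>-I_0+\epsilon).
\]
The series is finite by \eqref{sum}, and $\epsilon$ is arbitrary. Thus $\cL_0(\alpha,\beta)\lesssim b/I_0$.

(ii) When $T=\bar\Lambda$, this follows from (i), since $\chi_k\in\cC(\alpha,\beta)$. Otherwise, set
\[
F_n(x)\equiv\Pro_1(T_n\le x),\qquad S_n\equiv-\log F_n(T_n).
\]
We have $F_n(T_n)>0$ almost surely under $\Pro_1$, and hence under $\Pro_0$, so $S_n$ is finite. Take $\kappa<J_0$ in the neighborhood given by \eqref{extra}. Under $\Pro_0$, almost surely $T_n>\kappa$ for all large $n$, and therefore
\[
\limsup_n\frac{S_n}{n}\le\lim_n\frac{-\log F_n(\kappa)}{n}=\psi_1(\kappa).
\]
Being convex and finite near $J_0$, the function $\psi_1$ is continuous there. Letting $\kappa\uparrow J_0$ gives $\limsup_nS_n/n\le\rho_0$ almost surely.

If $d_k=0$, then $\tau_k=n_{0,j}$ and $T_{\tau_k}\le\kappa_{0,j}$ for some $j$. In that case $F_{\tau_k}(T_{\tau_k})\le\beta'\le\beta$ by \eqref{fss}, that is, $S_{\tau_k}\ge b$. Since $\Pro_0(d_k=0)\ge1-\alpha$, Lemma \ref{lem:path} completes the proof. (Under $\Pro_1$, use $\Pro_0(T_n\ge x)$ in place of $F_n(x)$, and $\kappa\downarrow J_1$.)
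\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (i); part (ii) is symmetric. By Lemma \ref{lem:lower}, it remains to show that $\Exp_0[\tau_k]\lesssim b/\rho_0$. Fix $\lambda\in(0,\rho_0)$. For any admissible levels, \eqref{U} and \eqref{affine} give
\begin{equation}\label{key}
\begin{split}
U_0&\le n_{0,1}+\sum_{j=1}^{k_0}\gamma_j\,n_{0,j+1}\\
&\le(1+k_0\gamma_1)\Big(\frac{|\log\beta'|}{\lambda}+K\Big)+K\Big(|\log\gamma_1|+\sum_{j=1}^{k_0}\gamma_j\,|\log\gamma_{j+1}|\Big).
\end{split}
\end{equation}
Starting from $\gamma_{k_0+1}=\alpha'$, substitute the levels
\[
\gamma_j=1/|\log\gamma_{j+1}|,\qquad j=k_0,\ldots,1.
\]
The map $x\mapsto1/|\log x|$ exceeds $x$ on $(0,1)$ and tends to $0$ with $x$. So these levels are admissible for small $\alpha$, and $\gamma_1\to0$. The last sum in \eqref{key} equals $k_0$, and
\[
|\log\gamma_1|=\log^{(k_0)}|\log\alpha'|=\log^{(k_0)}a+o(1).
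\]
For the parameters of Subsection \ref{sec:free}, we conclude that
\[
\Exp_0[\tau_k]\le\inf U_0+1\le(1+o(1))\,\frac b\lambda+K\log^{(k_0)}a+O(1).
\]
By hypothesis, the right-hand side is $(1+o(1))\,b/\lambda$. Letting $\lambda\uparrow\rho_0$ completes the proof.
\end{proof}

\end{document}
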